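# Instance-Optimal Triangle Counting, and Sublinear Subgraph Counting Whenever Possible

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how many degree, neighbor and pair queries are needed to approximate the number $t$ of copies of a fixed graph $H$ in a graph $G$ with $n$ vertices and $m$ edges. Our benchmark is $\mathrm{OPT}(G)$, the fewest queries made on $G$ by any algorithm that is correct on all inputs, even one designed with $G$ in hand.

For triangles, we give a single algorithm that obtains a $(1\pm\epsilon)$-approximation with $(1+m/n)\cdot\mathrm{OPT}(G)\cdot\mathrm{poly}(\log n,1/\epsilon)$ queries on every $G$. It is therefore instance optimal, up to polylogarithmic factors, on all sparse graphs. For every $H$, we characterize the inputs on which a truly sublinear number of queries suffices, and we give one algorithm that is truly sublinear on all of them. As an application, the worst-case threshold for sublinear approximation of four-cycles, and of every $K_{2,r}$, lies at $t=(n+m)^{1/3}$. Earlier worst-case bounds required $t\gg m^{r-1}$.

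## 1 Introduction

How much of a graph must be read in order to estimate the number of its triangles, or of some other small subgraph? We consider this question in the standard model of sublinear graph algorithms. An algorithm may ask for the degree of a vertex, for the $i$th neighbor of a vertex, and whether two vertices are adjacent.

Eden, Levi, Ron and Seshadhri [ELRS15] settled the worst case for triangles. Up to polylogarithmic factors, the query complexity is $n/t^{1/3}+\min\{m,m^{3/2}/t\}$. Their lower bound comes from particular graphs, and much later work has sought inputs on which it can be beaten, chiefly graphs of small arboricity [ERS20, ERV25]. A second line of work extends the upper bound to other subgraphs, or *motifs* [ERS18, AKK19, ELRR25]. For motifs as simple as the four-cycle, its bounds do not reveal when sublinear approximation becomes possible.

Behind both lines of work is one question: *for which motifs, and on which graphs, can the count be approximated without reading most of the input?* We answer it for every motif. For triangles in sparse graphs, we determine the query complexity of each individual input.

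### 1.1 Results

Let $N=n+m$, and let $O^*(\cdot)$ hide factors $\mathrm{poly}(\log n,1/\epsilon)$. Let $\mathrm{OPT}(G)$ be the least expected number of queries made on $G$ by an algorithm that gives a 2-approximation on every input. That algorithm may depend on $G$, on its labels and on the order of its adjacency lists. Let $G^\circ$ be $G$ with $m$ isolated vertices added. This changes neither $t$ nor the order of $N$.

**Triangles (Theorem 13).** We give a $(1\pm\epsilon)$-approximation algorithm whose expected query complexity on every $G$ is
$$O^*\Big(\min\big\{(1+m/n)\cdot \mathrm{OPT}(G),\ \mathrm{OPT}(G^\circ)\big\}\Big).$$
Thus, on graphs of polylogarithmic average degree, no correct algorithm beats it by more than a polylogarithmic factor, even on a single input. For these graphs we obtain the formula
$$\mathrm{OPT}(G)=\Theta^*\Big(\frac{n}{(t+1)^{1/3}}+\sup_{\ell\ge1}\frac{\kappa_1(\ell)}{\ell}\Big).$$
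Here $\kappa_1(\ell)$ is the least cost of checking all non-edges that have more than $t/\ell$ common neighbors, by querying pairs and reading adjacency lists.

For example, take the incidence graph of a projective plane together with $N^{1/3}$ disjoint triangles. Both the worst-case bound and the arboricity bounds give nothing sublinear here. Our algorithm makes $O^*(N^{8/9})$ queries, with no promise on its input.

**All motifs (Theorem 14 and Corollary 15).** For every $k$-vertex $H$ without isolated vertices, we give a $(1\pm\epsilon)$-approximation algorithm whose expected query complexity on every $G$ is
$$O^*\big(N\cdot\sigma^{1/(8k+1)}\big),\qquad\text{where }\ \sigma=\min\Big\{\frac{\mathrm{OPT}(G)}{n},\frac{\mathrm{OPT}(G^\circ)}{N}\Big\}.$$
Consider any family of graphs that is closed under adding isolated vertices, or that has bounded average degree. If some algorithm makes $N^{1-\Omega(1)}$ queries on this family, then so does ours. This happens exactly when the sets of non-edges whose insertion would create many copies can all be checked cheaply.

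**Thresholds (Theorem 18).** The characterization turns worst-case questions into extremal ones. For $H=K_{2,r}$, we show that $N^{1-\Omega(1)}$ queries suffice whenever $t\ge N^{1/3+\Omega(1)}$, while $\Omega(N)$ queries may be needed when $t=\Theta(N^{1/3})$. For $K_{s,r}$ with $s\le r$, we show that $t\ge N^{(s-1)/2+\Omega(1)}$ suffices. For all these motifs the bound of [AKK19] is sublinear only when $t\gg m^{r-1}$, even with uniform edge samples.

All our bounds concern queries. The algorithms run in polynomial time, and we do not claim sublinear running time. We leave open the best dependence on $m/n$ for triangles, and the best exponent for a general motif.

### 1.2 Overview of the algorithms

Both algorithms read the lists of a random set of vertices. This gives a good estimate unless many copies pass through a few vertices or pairs. The sample may miss such a bottleneck, but it reveals the places where one could be.

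#### 1.2.1 Triangles

We sample vertices at rate about $t^{-1/3}$. This estimates the number of common neighbors of every pair that has at least $t^{1/3}$ of them. It also suffices for counting the triangles that contain no such pair.

It remains to find out which of these pairs are edges. Among the pairs with about $t/\ell$ common neighbors, it is enough to inspect a $1/\ell$ fraction. We compute a cheap way of inspecting all of them, and make a random $1/\ell$ fraction of its queries.

#### 1.2.2 General motifs

Call a vertex *heavy* if it lies in a noticeable fraction of the copies. Once the heavy vertices are known, sampling the others gives a concentrated estimate.

For each heavy vertex there is a small *core* such that the sample exposes many copies through this vertex, except for their edges inside the core. So we repeatedly find the set of unknown pairs that would complete the most copies. We query these pairs and read one more entry in the list of each endpoint. Every such step makes one unit of progress in the cheapest way of checking all the candidates, although the algorithm never computes it.

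### 1.3 A high level discussion of the lower bound

We need a lower bound for a graph that we do not get to choose. Given an algorithm, we record how likely it is to make each query on $G$. Suppose that many disjoint sets of non-edges, each creating many copies, avoid the pairs and lists that it often inspects. We insert these sets. To hide the change in degrees, we reroute random existing edges to random vertices. The count then grows by a constant factor without the algorithm noticing.

Hence the frequently inspected pairs and lists meet almost all such sets. This is the cheap way of checking that our algorithms need.

### 1.4 Related Work

#### 1.4.1 Counting subgraphs with few queries

The area began with edges [Fei06, GR08] and stars [GRS11]. Cliques and Hamiltonian motifs on $k$ vertices can be counted with $O^*(n/t^{1/k}+m^{k/2}/t)$ queries [ERS18, ELRR25]. With uniform edge samples, every motif can be counted with $O^*(m^{\rho}/t)$ queries, where $\rho$ is its fractional edge cover number [AKK19]; see also [BER21].

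Eden, Rubinfeld and Vasilyan [ERV25] are closest to us in aim. Using edge samples, they count triangles with $O^*(m\alpha/t+m/t^{2/3})$ queries without being told the arboricity $\alpha$. Their bound is optimal as a function of these parameters, whereas our benchmark is the individual graph. Luo et al. [LSZ+26] count four-cycles in bipartite graphs with $w$ wedges using $O^*(w\sqrt m/t+m/t^{1/4})$ queries and edge samples.

#### 1.4.2 Instance optimality and techniques

Instance optimality is due to Fagin, Lotem and Naor [FLN03], and was studied for decision trees in [GKN20]. Ben-Eliezer, Grossman and Naor [BGN23] showed that *finding* a triangle is polynomially far from instance optimal. Counting differs because even an algorithm that knows the graph must rule out additional copies.

Several ingredients are borrowed. The heavy/light division, the geometric search, the planted clique and the use of degree-preserving changes appear in [ELRS15]. Separate treatment of edges that lie in many triangles is common in streaming algorithms, for example [MVV16]. The cores are chosen as in the spread argument of [ALWZ21]. Bounding query probabilities is the idea behind block sensitivity [Nis91] and randomized certificate complexity [Aar08]. Our loop over candidate sets is in the spirit of the monomial-querying algorithm of [Mid04].

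## 2 Preliminaries

Let $G=(V,E)$ be a simple graph on $V=[n]$, with a fixed order on each adjacency list. Write $N=n+m$ and $D=N/n$. Let $d_v$ be the degree of $v$, and let $c(A)$ be the number of common neighbors of a vertex set $A$.

The motif $H$ has $k\le n$ vertices, $h$ edges and no isolated vertices. A *copy* is a subgraph isomorphic to $H$, not necessarily induced. We write $t(F)$ for the number of copies in a graph $F$, and $t=t(G)$. Constants may depend on $H$, and $C$ denotes a sufficiently large constant. We assume $\epsilon\le1/2$.

An algorithm is given $n$. The neighbor query $(v,i)$ returns a special symbol when $i>d_v$. So reading the list of $v$ to its end costs $1+d_v$ queries. A *$p$-sample* contains each vertex independently with probability $p$. Reading all its lists costs at most $2pN$ queries in expectation.

We write "w.h.p." for probability at least $1-n^{-10}$, and set $L=\lceil C\log n\rceil$. If an estimate is accurate with probability $3/4$, then the median of $L$ independent estimates is accurate w.h.p. This holds simultaneously for $O(n^2)$ quantities. Our procedures never need to repeat a query, so they make $O(n^2)$ queries in the worst case. Failures of w.h.p. events are therefore negligible in our expected costs.

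**Definition 1.** An algorithm is *valid* if on every input it outputs a number in $[t/2,2t]$ with probability at least $2/3$. We let $\mathrm{OPT}(G)$ be the infimum, over valid algorithms, of the expected number of queries made on $G$.

**Definition 2.** Let $\ell\ge1$. A nonempty set $S$ of non-edges is *$\ell$-critical* if more than $t/\ell$ copies in $G\cup S$ contain all of $S$.

Let $U$ be a set of vertices and $Z$ a set of pairs. We say that $(U,Z)$ *covers* $S$ if some pair of $S$ belongs to $Z$ or has an endpoint in $U$. The *cost* of $(U,Z)$ is $|Z|+\sum_{u\in U}(1+d_u)$.

We let $\kappa(\ell)$ be the least cost of covering all $\ell$-critical sets, and $\kappa_1(\ell)$ the least cost of covering those of size one.

Both functions are nondecreasing and at most $2N$. Neither decreases when $G$ is replaced by $G^\circ$. A critical set has at most $h$ pairs. We also use that

$$\text{at most } h\ell \text{ edges of } G \text{ lie in more than } t/\ell \text{ copies.}\tag{1}$$

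## 3 The Algorithm for Triangles

In this section $H$ is the triangle. A non-edge $e$ is then $\ell$-critical exactly when $c(e)>t/\ell$. Our goal is to make $O^*(\Phi(G))$ queries, where
$$\Phi(G)=\frac{N}{(t+1)^{1/3}}+\sup_{\ell\ge1}\frac{\kappa_1(\ell)}{\ell}.$$
We first work with an arbitrary guess $\bar t\ge2$ for $t$. Set
$$g=\bar t^{1/3},\qquad \epsilon'=\epsilon/56,\qquad p=\min\{1,\ C/(\epsilon'^2g)\}.$$
A *batch* consists of $L$ independent $p$-samples, all of whose lists are read. Its expected cost is $O^*(N/g)$.

### 3.1 Heavy and light pairs and vertices

**Claim 1.** *Let $j\le3$, and let $\mathcal F$ be a family of $j$-sets of vertices, fixed before a batch is drawn. Suppose that membership of a set in $\mathcal F$ can be decided from the lists of its vertices. Suppose also that every $i$-set, for $1\le i\le j$, lies in at most $(4g)^{j-i}$ members. Then the batch gives a nonnegative estimate of $|\mathcal F|$ with error at most $\epsilon'(|\mathcal F|+g^j)$. W.h.p. this holds for $O(n^2)$ such families simultaneously.*

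*Proof.* We may assume $p<1$. Let $X$ be $p^{-j}$ times the number of members contained in one sample. Then $\mathbf E[X]=|\mathcal F|$. Grouping pairs of members by their intersection,
$$\mathbf{Var}[X]\le|\mathcal F|\sum_{i=1}^j\binom ji(4g)^{j-i}p^{-i}\le\frac{112\,\epsilon'^2}{C}\,|\mathcal F|\,g^j.$$
Apply Chebyshev's inequality and take the median. ∎

We use a first batch to obtain an estimate $\hat c(e)$ of $c(e)$ for every pair $e$. This is Claim 1 with $j=1$.

**Definition 3.** A pair $e$ is *heavy* if $\hat c(e)\ge2g$, and *light* otherwise. A triangle is *light* if its three pairs are light. Let $\lambda(v)$ be the number of light triangles containing $v$. We estimate it by $\hat\lambda(v)$ using a second batch. A vertex $v$ is *heavy* if $\hat\lambda(v)\ge2g^2$, and *light* otherwise.

**Claim 2.** *W.h.p. the following hold.*

1. *Light pairs satisfy $c(e)\le4g$. Heavy pairs satisfy $c(e)\ge g$ and $c(e)/2\le\hat c(e)\le2c(e)$.*
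2. *Light vertices satisfy $\lambda(v)\le4g^2$. Heavy vertices satisfy $\lambda(v)\ge g^2$.*

*Proof.* Item 1 follows from $|\hat c(e)-c(e)|\le\epsilon'(c(e)+g)$. For Item 2, consider the pairs $\{x,y\}$ that form a light triangle with $v$. By Item 1, each $x$ lies in at most $4g$ of them. So Claim 1 gives $|\hat\lambda(v)-\lambda(v)|\le\epsilon'(\lambda(v)+g^2)$. ∎

Fix orders on the pairs and on the vertices. Assign each triangle that is not light to its first heavy pair. Assign each light triangle to its first heavy vertex, if it has one.

For a heavy pair $e=\{u,v\}$, which need not be an edge, let $a(e)$ count the common neighbors $w$ for which $e$ is the first heavy pair inside $\{u,v,w\}$. Let $a(v)$ count the triangles assigned to a heavy vertex $v$. Let $a_0$ count the unassigned triangles. Then
$$t=\sum_{\text{heavy }e\in E}a(e)+\sum_{\text{heavy }v}a(v)+a_0.\tag{2}$$
By Claim 2, these three kinds of quantities satisfy the hypotheses of Claim 1, with $j=1,2,3$ respectively. So w.h.p. a third batch gives estimates satisfying
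$$|\hat a(e)-a(e)|\le2\epsilon'c(e),\qquad|\hat a(v)-a(v)|\le2\epsilon'\lambda(v),\qquad|\hat a_0-a_0|\le\epsilon'(t+\bar t).\tag{3}$$
We assume Claim 2 and (3) from now on.

### 3.2 A procedure for summing over the heavy edges

We do not yet know which heavy pairs are edges. Let $P_j$ be the set of heavy pairs with $2^j\le\hat c(e)<2^{j+1}$, and let $\rho_j=\min\{1,\ C2^j/(\epsilon'^2\bar t)\}$. Only $O(\log n)$ of these sets are nonempty.

> **Sum-Heavy-Edges**
> 1. Query the degree of every endpoint of a heavy pair.
> 2. For each $j$, compute $(U_j,Z_j)$ covering every pair of $P_j$, with cost at most three times the minimum. Charge each pair of $P_j$ to itself if it is in $Z_j$, and otherwise to the list of one of its endpoints in $U_j$.
> 3. Repeat $L$ times. For each $j$, query each pair of $Z_j$, and each entry in the lists of $U_j$, independently with probability $\rho_j$. Let $Y$ be the sum of $\hat a(e)/\rho_j$ over all $j$ and all edges $e\in P_j$ that are revealed by the pair or list to which they are charged.
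> 4. Output the median of the values $Y$.

Step 2 is a weighted set cover problem in which each element lies in three sets. It can be done in polynomial time [BE81].

**Lemma 3.** *W.h.p. the output is within $\epsilon'(t+\bar t)$ of $\sum_{\text{heavy }e\in E}\hat a(e)$. If $\bar t\ge t/4$, the expected number of queries is $O^*(\Phi(G))$.*

*Proof.* Each edge of $P_j$ contributes to $Y$ independently with probability $\rho_j$, so $Y$ is unbiased. For $e\in P_j$ we have $\hat a(e)\le2c(e)\le2^{j+3}$. Since $\sum_{e\in E}c(e)=3t$,
$$\mathbf{Var}[Y]\le\sum_{j:\rho_j<1}\ \sum_{e\in P_j\cap E}\frac{\hat a(e)^2}{\rho_j}\le\frac{48\,\epsilon'^2}{C}\,t\,\bar t .$$
Chebyshev's inequality gives the first statement.

Endpoints of heavy pairs have degree at least $g$, so Step 1 makes at most $2m/g$ queries. Now fix $j$ and let $\ell=\max\{1,t/2^{j-2}\}$. Every $e\in P_j$ has $c(e)>2^{j-2}\ge t/\ell$. So the non-edges in $P_j$ are $\ell$-critical, and by (1) there are at most $3\ell$ edges in $P_j$. Hence $(U_j,Z_j)$ costs at most $3(\kappa_1(\ell)+3\ell)$.

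Since $\bar t\ge t/4$, we have $\rho_j=O(1/(\epsilon^2\ell))$. The expected cost due to $P_j$ is therefore $O^*(\kappa_1(\ell)/\ell+1)$. Finally, $\Phi(G)\ge1$ because $t+1\le n^3$. ∎

### 3.3 Estimating the number of triangles given $\bar t$

Let $X(\bar t)$ be the output of Sum-Heavy-Edges plus $\sum_{\text{heavy }v}\hat a(v)+\hat a_0$.

**Lemma 4.** *W.h.p. $|X(\bar t)-t|\le(\epsilon/4)(t+\bar t)$. If $\bar t\ge t/4$, computing $X(\bar t)$ takes $O^*(\Phi(G))$ queries in expectation.*

*Proof.* We have $\sum_{e\in E}c(e)=3t$ and $\sum_v\lambda(v)\le3t$. By (2), (3) and Lemma 3, the error is at most $12\epsilon't+2\epsilon'(t+\bar t)\le14\epsilon'(t+\bar t)$. The three batches cost $O^*(N/g)=O^*(\Phi(G))$. ∎

### 3.4 The final algorithm

> **Estimate-Triangles**$(\epsilon)$
> 1. For $\bar t=2^{\lceil3\log n\rceil},\dots,8,4,2$: compute $X(\bar t)$, and return it if $X(\bar t)\ge\bar t$.
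> 2. Read the whole graph and return $t$.

**Theorem 5.** *With probability at least $2/3$, Estimate-Triangles returns a value in $[(1-\epsilon)t,(1+\epsilon)t]$. Its expected query complexity is $O^*(\Phi(G))$.*

*Proof.* Assume that the error bound of Lemma 4 holds for every guess. If $X(\bar t)\ge\bar t$, then $\bar t\le t+(t+\bar t)/8$. So $\bar t\le9t/7$, and the error is at most $\epsilon t$.

Any guess $\bar t\le t/2$ is accepted, so every guess that is tried exceeds $t/4$. Step 2 is reached only if $t<4$, in which case $N=O(\Phi(G))$. ∎

## 4 The Algorithm for a General Motif

We first fix an arbitrary sampling rate $p\in(0,1]$, and set
$$\beta=\frac{p}{2^{k+3}},\qquad\gamma=\frac{\epsilon^2p^k}{8k},\qquad\theta=\frac{\gamma\beta^k}{2^{k^2+2}},\qquad\ell_p=\theta^{-2}=\Theta(\epsilon^{-4}p^{-4k}).$$

### 4.1 Heavy vertices and cores

**Definition 4.** In this section, a vertex is *heavy* if it lies in more than $\gamma t$ copies. For vertex sets $T$ and $R$, a copy is *$(T,R)$-exposed* if it contains $T$ and all its other vertices are in $R$.

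**Claim 6.** *Every nonempty family $\mathcal F$ of copies has a core: a set $T$ of at most $k$ vertices with the following property. If $R$ is a $p$-sample, then with probability at least $1/2$, at least $|\mathcal F|\beta^k/2$ members of $\mathcal F$ are $(T,R)$-exposed.*

*Proof.* Let $f(T)$ be the number of members containing $T$. Choose $T$, possibly empty, to maximize $f(T)\beta^{-|T|}$. Then $f(T)\ge|\mathcal F|\beta^{|T|}$, and $f(T\cup I)\le f(T)\beta^{|I|}$ for every $I$ disjoint from $T$.

The number $X$ of exposed members has mean $f(T)p^{k-|T|}\ge|\mathcal F|\beta^k$. Group pairs of members by their intersection $I$ outside $T$. This gives
$$\mathbf{Var}[X]\le\mathbf E[X]^2\sum_{i=1}^k\binom ki(\beta/p)^i\le\mathbf E[X]^2/8.$$
The claim follows from Chebyshev's inequality. ∎

### 4.2 A procedure for finding the heavy vertices

Let $G^{kn}$ be the graph of the edges seen so far. A pair is *open* if it has not been queried, is not in $G^{kn}$, and neither endpoint's list has been read to its end. Every edge of $G$ outside $G^{kn}$ is open.

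The *weight* of a nonempty set $S$ of open pairs is the number of copies in $G^{kn}\cup S$ that contain all of $S$. Computing weights requires no queries.

> **Find-Heavy**$(p)$
> 1. Let $R$ be the union of $L$ independent $p$-samples. Read the lists of all vertices in $R$.
> 2. While some set has weight greater than $\theta\cdot t(G^{kn})$:
>    - (a) Choose a set $S$ of maximum weight, and query all its pairs.
>    - (b) For each endpoint of a pair in $S$, query the next unread entry of its list.
> 3. Return the set $W$ of vertices that lie in more than $\theta\cdot t(G^{kn})$ copies of $H$ in $G^{kn}$.

**Lemma 7.** *We always have $|W|\le k/\theta$. W.h.p., $W$ contains every heavy vertex and Step 2 makes $O(\kappa(\ell_p)+\ell_p)$ queries.*

*Proof.* The bound on $|W|$ holds because each copy has $k$ vertices.

Consider the family of all copies and, for each vertex, the family of copies containing it. By Claim 6, w.h.p. each nonempty one of these families $\mathcal F$ has at least $|\mathcal F|\beta^k/2$ members that are $(T,R)$-exposed, where $T$ is its core. Assume this.

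The edges of an exposed copy that are missing from $G^{kn}$ are open and lie inside $T$. There are at most $2^{k^2}$ possibilities for this set of edges. If it is a nonempty set $S$, then the copy contributes to the weight of $S$. Hence, at any time when all weights are at most $w$,
$$G^{kn}\text{ contains at least }\ |\mathcal F|\beta^k/2-2^{k^2}w\ \text{ members of }\mathcal F.\tag{4}$$

When the loop ends, we may take $w=\theta t$. Recall that $\gamma\beta^k/2=2^{k^2+1}\theta$. By (4), a heavy vertex lies in more than $\theta t\ge\theta\cdot t(G^{kn})$ copies in $G^{kn}$. So it belongs to $W$.

Next, suppose that at some time all weights are at most $\theta^2t$. Applying (4) to the family of all copies gives $t(G^{kn})\ge\theta t$, so the loop stops. Thus every set $S$ chosen in Step 2(a) has weight greater than $\theta^2t=t/\ell_p$.

For such an $S$, there are two cases. Either $S\setminus E$ is nonempty and $\ell_p$-critical, or every pair of $S$ is an edge lying in more than $t/\ell_p$ copies. By (1), there is a fixed $(U,Z)$ of cost at most $\kappa(\ell_p)+h\ell_p$ that covers all the chosen sets.

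The pairs of $S$ are open when it is chosen. So each iteration queries a new pair of $Z$, or reads a new entry in the list of a vertex of $U$. The number of iterations is therefore at most the cost of $(U,Z)$. Each iteration makes at most $3h$ queries. ∎

### 4.3 Estimating the number of copies given $p$

> **Estimate-with-rate**$(p)$
> 1. Let $W$ be the output of Find-Heavy$(p)$. Query all pairs inside $W$.
> 2. Repeat $L$ times. Draw a $p$-sample $R'$ and read its lists. Let $Y$ be the sum of $p^{-|V(F)\setminus W|}$ over all copies $F$ with $V(F)\subseteq W\cup R'$.
> 3. Output the median of the values $Y$.

**Lemma 8.** *The output is in $[(1-\epsilon)t,(1+\epsilon)t]$ with probability at least $1-2n^{-10}$. The expected number of queries is $O^*(pN+\kappa(\ell_p)+\ell_p)$.*

*Proof.* All edges inside $W\cup R'$ are known, so $Y$ can be computed. Clearly $\mathbf E[Y]=t$.

The contributions of two copies are independent unless the copies share a vertex outside $W$. Their covariance is always at most $p^{-k}$. If $W$ contains all heavy vertices, then
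$$\mathbf{Var}[Y]\le t\cdot k\gamma t\cdot p^{-k}=\epsilon^2t^2/8.$$
This gives the accuracy. The cost follows from Lemma 7, since $|W|^2\le k^2\ell_p$. ∎

### 4.4 The final algorithm

> **Estimate-Motif**$(\epsilon)$
>
> Run Estimate-with-rate$(p)$ for $p=1,1/2,\dots,2^{-\lceil\log n\rceil}$ in parallel, giving each run one query in turn. Return the output of the first run to finish.

**Theorem 9.** *With probability at least $2/3$, Estimate-Motif returns a value in $[(1-\epsilon)t,(1+\epsilon)t]$. For every $\ell\ge1$, its expected query complexity is*
$$O^*\big(N/\ell^{1/(4k)}+\kappa(\ell)+\ell\big).$$

*Proof.* By a union bound, all runs are correct with probability at least $2/3$. The total cost is $O(\log n)$ times that of the cheapest run.

If $\ell>N$ or $\ell<\ell_1$, the run with $p=1$ gives the bound. Otherwise take the smallest available $p$ with $\ell_p\le\ell$. Since $N\le n^2$, this $p$ is $O^*(\ell^{-1/(4k)})$. Now apply Lemma 8. ∎

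## 5 A Lower Bound

Fix a graph $G$ and a valid algorithm that makes $Q$ queries on $G$ in expectation. The *mass* of a query is the probability that the algorithm makes it on $G$. The mass of a set of queries is the sum of their masses. The total mass is at most $Q$.

**Claim 10.** *Let $G'$ be a graph on $V$ such that one of $t(G),t(G')$ is more than four times the other. Then the queries answered differently in $G$ and $G'$ have mass at least $1/3$. In particular, $Q\ge1/3$.*

*Proof.* The ranges of correct outputs for $G$ and $G'$ are disjoint. So two runs with the same coins give different outputs with probability at least $1/3$. They can do so only if the run on $G$ makes a query that is answered differently. For the last statement, take $G'$ to be empty or complete. ∎

**Claim 11.** *If $H$ is the triangle, then $Q=\Omega(n/(t+1)^{1/3})$.*

*Proof.* Let $s=\lceil5(t+1)^{1/3}\rceil$. If $s>n$, use $Q\ge1/3$. Otherwise turn $s$ random vertices into a clique, appending the new edges to the lists. This gives more than $4t$ triangles. Only queries that name one of the $s$ vertices are affected, and their expected mass is at most $2Qs/n$. Apply Claim 10. ∎

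The main lemma converts the algorithm into a cover.

**Lemma 12.** *For every $\ell\ge1$, all $\ell$-critical sets are covered by some $(U_1\cup U_2,Z)$ with the following properties.*

1. $|Z|+|U_2|=O(\ell Q)$.
2. $\sum_{u\in U_1}(1+d_u)=O(D\ell Q)$.
3. *Every vertex of $U_2$ has degree $O(\ell+D)$.*

We prove it in the next three subsections.

### 5.1 The cover

Set $b=\lceil8h\ell\rceil$, $M=hb$ and $\eta=1/(200M)$. If $Q>\eta n$, take $U_1=V$, whose cost is at most $2Dn=O(D\ell Q)$. So assume $Q\le\eta n$. By Claim 10, this implies $n\ge66M$.

Call a vertex *small* if its degree is at most $d^*=8D+64Mk$, and *large* otherwise.

For a vertex $u$, let $\mu^+(u)$ be the mass of its degree query together with its neighbor queries $(u,i)$ for $i>d_u$. For an edge $e$, let $\mu(e)$ be the mass of its pair query together with the two neighbor queries that reveal it. Define
$$\mathrm{ex}(u)=\begin{cases}\mu^+(u)&\text{if }u\text{ is small,}\\[2pt] \frac1{d_u}\sum_{e\ni u}\mu(e)&\text{if }u\text{ is large.}\end{cases}$$

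Let $U_1$ and $U_2$ consist of the large and the small vertices, respectively, with $\mathrm{ex}(u)\ge\eta$. Let $Z_0$ consist of the non-edges whose pair query has mass at least $\eta$. Since the total mass is at most $Q$,
$$|Z_0|+|U_2|\le Q/\eta\qquad\text{and}\qquad\sum_{u\in U_1}d_u\le2Q/\eta.$$

Take a maximal family of pairwise disjoint $\ell$-critical sets that are not covered by $(U_1\cup U_2,Z_0)$. Suppose it has fewer than $b$ members. Adding their pairs to $Z_0$ then covers every critical set, at an extra cost of at most $M=O(\ell Q)$. This proves the lemma.

It remains to rule out $b$ disjoint uncovered critical sets. Suppose they exist, and let $A$ be their union, so that $|A|\le M$. A copy contains at most $h$ of these sets. Hence
$$t(G\cup A)>\frac bh\cdot\frac t\ell\ge8t.\tag{5}$$

### 5.2 The lower-bound construction

We build a random graph $G'$ that contains $A$. Call a vertex a *hub* if its degree in $G$ is at least $n/2$. There are at most $4D$ hubs.

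Process the at most $2M$ ordered pairs $(u,x)$ with $\{u,x\}\in A$ one at a time, as follows.

- If $u$ is small, append $x$ to the list of $u$.
- If $u$ is large, perform a *rerouting*:
  1. Choose a uniformly random edge $\{u,w\}$ of $G$, among those at $u$ that have not yet been removed and for which $w$ is not a hub.
  2. Choose a uniformly random vertex $z\ne w$, among those for which $\{w,z\}$ is not in $E\cup A$ and has not yet been added.
  3. Replace $w$ by $x$ in the list of $u$. Replace $u$ by $z$ in the list of $w$. Append $w$ to the list of $z$.

A rerouting removes $\{u,w\}$ and adds $\{w,z\}$, and it leaves the lengths of the lists of $u$ and $w$ unchanged. The final lists describe a simple graph $G'$.

Whatever the earlier choices were, there are at least $d_u-4D-2M\ge d_u/2$ choices for the edge. There are at least $n/2-1-3M\ge n/4$ choices for $z$.

### 5.3 The change is not detected

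We bound the expected mass of the queries whose answers change.

- The pair queries on $A$ have mass at most $M\eta$.
- Appending to the list of a small endpoint $u$ affects mass at most $\mu^+(u)<\eta$.
- In a rerouting, the removed edge $e$ accounts for mass $\mu(e)$. Its expectation is at most $2\,\mathrm{ex}(u)<2\eta$.
- In a rerouting, the choice of $z$ accounts for $\mu^+(z)$ and for the pair query on $\{w,z\}$. For a fixed $w$, these masses sum to at most $Q$ over all $z$. So their expectation is at most $4Q/n\le4\eta$.

No other answer changes. The expected total is at most $M\eta+2M\cdot6\eta=13/200$. By Markov's inequality, the total is below $1/3$ with probability at least $4/5$.

A copy in $G\cup A$ has fewer than $k$ edges at any vertex. So one rerouting destroys it with probability at most $2k/d^*$. All the reroutings together destroy it with probability at most $4Mk/d^*\le1/16$. By Markov's inequality, at least half of the copies survive with probability at least $7/8$.

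Some outcome $G'$ has both properties. By (5) it satisfies $t(G')>4t$, which contradicts Claim 10. This completes the proof of Lemma 12. ∎

### 5.4 Wrapping things up

**Theorem 13.** *If $H$ is the triangle, then $\Phi(G)=O(D\cdot\mathrm{OPT}(G))$ and $\Phi(G)=O(\mathrm{OPT}(G^\circ))$. Consequently, on every $G$, the expected query complexity of Estimate-Triangles is*
$$O^*\big(\min\{D\cdot\mathrm{OPT}(G),\ \mathrm{OPT}(G^\circ)\}\big).$$
*If $D$ is polylogarithmic in $n$, then $\mathrm{OPT}(G)$ and $\Phi(G)$ agree up to polylogarithmic factors.*

*Proof.* By Claim 11, $N/(t+1)^{1/3}=O(DQ)$. The same bound holds for $\kappa_1(\ell)/\ell$ when $\ell>t^{1/3}$, because $\kappa_1(\ell)\le2N$.

Now let $\ell\le t^{1/3}$, and take the cover from Lemma 12. An endpoint of a critical pair has degree greater than $t/\ell\ge\ell^2$, so we may drop from $U_2$ all vertices of degree at most $\ell^2$. Each remaining $u\in U_2$ satisfies $d_u=O(\sqrt{d_u}+D)$, and hence $d_u=O(D)$. It follows that $\kappa_1(\ell)=O(D\ell Q)$.

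This proves $\Phi(G)=O(D\cdot\mathrm{OPT}(G))$. The graph $G^\circ$ has $D\le2$ and $\Phi(G^\circ)\ge\Phi(G)$, which gives the second bound. The rest follows from Theorem 5, since Estimate-Triangles$(1/2)$ is valid. ∎

**Theorem 14.** *Let $H$ be any motif, and let $\sigma=\min\{\mathrm{OPT}(G)/n,\ \mathrm{OPT}(G^\circ)/N\}$. Then $\kappa(\ell)=O(\ell^2\sigma N)$ for all $\ell\ge1$. On every $G$, the expected query complexity of Estimate-Motif is $O^*(N\sigma^{1/(8k+1)})$.*

*Proof.* Lemma 12 gives $\kappa(\ell)=O(\ell^2D\cdot\mathrm{OPT}(G))$. Applied to $G^\circ$, it gives $\kappa(\ell)=O(\ell^2\,\mathrm{OPT}(G^\circ))$. This proves the first statement.

By Claim 10, $\sigma N\ge1/3$, so $\ell=O(\ell^2\sigma N)$ as well. Apply Theorem 9 with $\ell=\max\{1,\sigma^{-4k/(8k+1)}\}$. ∎

**Corollary 15.** *Fix $H$ and $\epsilon$. Let $\mathcal G$ be a family of graphs that is closed under adding isolated vertices, or that has bounded average degree. The following are equivalent.*

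1. *For some $\delta>0$, every $G\in\mathcal G$ has $\mathrm{OPT}(G)=O(N^{1-\delta})$.*
2. *For some $\delta>0$, every $G\in\mathcal G$ has $\kappa(N^\delta)=O(N^{1-\delta})$.*
3. *For some $\delta>0$, Estimate-Motif makes $O(N^{1-\delta})$ queries in expectation on every $G\in\mathcal G$.*

*Proof.* Item 1 gives $\sigma=O(N^{-\delta})$. Theorem 14 then gives Item 2 with $\delta/3$ in place of $\delta$. In Item 2 we may assume $\delta\le1/2$, and Theorem 9 gives Item 3. Item 3 implies Item 1 because Estimate-Motif is valid. ∎

## 6 The Threshold for Complete Bipartite Motifs

In this section $H=K_{s,r}$ with $2\le s\le r$. We bound $\kappa$ in terms of $N$ and $t$ alone.

### 6.1 The structure of critical sets

**Lemma 16.** *There is a constant $b\ge1$ with the following property. Let $\ell\ge2$, suppose that $T=t/\ell^b>1$, and let $S$ be $\ell$-critical.*

1. *Both endpoints of every pair in $S$ have degree at least $T^{1/(s-1)}$.*
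2. *If $s=2$, then $S$ is a single pair $\{u,x\}$. Moreover, $G$ has at least $T$ paths $u\,y\,v\,x$ with $c(\{u,v\})\le\ell^b$ and $c(\{y,x\})\le\ell^b$.*

*Proof.* We have $\sum_{|A|=s}\binom{c(A)}r\le2t$. So for every $\Lambda\ge r$,
$$\sum_{|A|=s,\ c(A)>\Lambda}c(A)^{r-1}=O(t/\Lambda).\tag{6}$$

Write each copy through $S$ as a pair of sides $(A,B)$, with $|A|=s$ and $|B|=r$. The endpoints of the pairs in $S$ can be split between the sides in $O(1)$ ways. Keep the $\Omega(t/\ell)$ copies with the most common split, say $A_0\subseteq A$ and $B_0\subseteq B$. Both $A_0$ and $B_0$ are nonempty. Call the other vertices of a copy *free*. All edges of the copy at a free vertex belong to $G$.

The free part of $B$ consists of at most $r-1$ common neighbors of $A$. By (6), discarding the copies with $c(A)>\Lambda_1=C\ell$ loses at most a quarter of the kept copies. Each $A$ then occurs in at most $\Lambda_1^{r-1}$ copies.

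Fix $\min\{s,|B_0|\}$ vertices of $B_0$. In each copy, extend them by free vertices to an $s$-set $B_1\subseteq B$. The free part of $A$ consists of at most $s-1$ common neighbors of $B_1$. So each $B_1$ occurs in at most $\max\{1,c(B_1)\}^{s-1}\Lambda_1^{r-1}$ copies. By (6), discarding the copies with $c(B_1)>\Lambda_2=C\ell\Lambda_1^{r-1}$ loses at most another quarter.

We are left with $\Omega(t/\ell)$ copies, in which each $A$ and each $B_1$ occurs at most $\ell^{O(1)}$ times. For a large enough $b$, they involve at least $T$ distinct sets $A$ and at least $T$ distinct sets $B_1$. Since $T>1$, both $A$ and $B_1$ have free vertices.

Let $\{u,x\}\in S$, with $u\in A_0$ and $x\in B_0$. The set $A$ is determined by at most $s-1$ neighbors of $x$. The set $B_1$ is determined by at most $s-1$ neighbors of $u$. This proves Item 1.

If $s=2$, then $A_0=\{u\}$ and $B_0=\{x\}$. Writing $A=\{u,v\}$ and $B_1=\{x,y\}$ gives the paths of Item 2. ∎

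### 6.2 Paths of length three

**Lemma 17.** *Let $F$ be a $K_{2,r}$-free graph with at most $N$ edges, and let $P$ be a set of at most $N$ ordered pairs of vertices. Then $F$ has $O(N^{4/3})$ paths $u\,y\,v\,x$ with $(u,x)\in P$.*

*Proof.* Call a vertex *low* if its degree in $F$ is at most $N^{1/3}$, and *high* otherwise. There are at most $2N^{2/3}$ high vertices. Any two vertices have fewer than $r$ common neighbors. So if $u$ is low, choosing $(u,x)$, then $y$, then $v$ gives $O(N^{4/3})$ paths.

Let $P_u=\{x:(u,x)\in P\}$, and let $V_u$ be any set of vertices. We use the counting argument of [KST54]. If $v$ has $n_v$ neighbors in $P_u$, then $\sum_vn_v(n_v-1)\le r|P_u|^2$. By Cauchy–Schwarz, the number of paths that start at $u$ and have $v\in V_u$ is at most
$$r\sum_{v\in V_u}n_v=O\big(|V_u|+|P_u|\sqrt{|V_u|}\big).\tag{7}$$

Take $V_u$ to be the set of high vertices, and sum (7) over all high $u$. The result is $O(N^{4/3})$. Together with the case of a low $u$, this handles all paths in which $v$ is high. By symmetry, it also handles those in which $y$ is high.

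It remains to count the paths in which $y$ and $v$ are both low. Let $f(u)$ be the sum of the degrees of the low neighbors of $u$. Then $\sum_uf(u)\le2N^{4/3}$, and at most $f(u)$ vertices can play the role of $v$. By (7), the vertices $u$ with $f(u)\le4rN^{2/3}$ contribute $O(N^{4/3})$ paths.

By inclusion–exclusion, any $j\le\lceil N^{1/3}\rceil$ distinct vertices satisfy
$$\sum f(u)\le2N+\binom j2rN^{1/3}\le3rN.$$
So fewer than $\lceil N^{1/3}\rceil$ vertices have $f(u)>4rN^{2/3}$, and their values of $f$ sum to at most $3rN$. They contribute at most $3rN\cdot N^{1/3}$ paths. ∎

### 6.3 Wrapping things up

**Theorem 18.** *For every $\delta>0$ there is a $\delta'>0$ such that the following hold.*

1. *If $H=K_{s,r}$ and $t\ge N^{(s-1)/2+\delta}$, then Estimate-Motif makes $O^*(N^{1-\delta'})$ queries in expectation.*
2. *If $H=K_{2,r}$, the same is true whenever $t\ge N^{1/3+\delta}$.*
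3. *If $H=K_{2,r}$, there are infinitely many graphs with $t=\Theta(N^{1/3})$ on which every valid algorithm makes $\Omega(N)$ queries in expectation.*

*Proof.* We may assume that $\delta\le1$ and that $N$ is large. Let $b$ be as in Lemma 16, and set $\ell=N^{\delta/(8b)}$ and $T=t/\ell^b$. For Items 1 and 2, it suffices by Theorem 9 to show that $\kappa(\ell)=O(N^{1-\Omega(\delta)})$.

*Item 1.* By Lemma 16, we can cover all critical sets by taking all pairs of vertices of degree at least $T^{1/(s-1)}$. There are at most $4N^2/T^{2/(s-1)}\le4N^{1-\delta/(s-1)}$ such pairs.

*Item 2.* By Lemma 16, every critical set is a single pair. Let $P$ consist of all critical pairs, or of $N$ of them if there are more. Then $\kappa(\ell)\le2|P|$.

Each pair of $P$ has at least $T$ paths as in Lemma 16. An edge lies on at most $\ell^b$ of the paths of one pair. Indeed, it is the middle edge of at most two of them, and the bounds on common neighbors apply to first and last edges.

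Keep each edge of $G$ independently with probability $\pi=\ell^{-2b}/2$. Then delete one edge from every remaining copy of $K_{2,r}$. For each pair of $P$, the expected number of surviving paths is at least
$$\pi^3T-\ell^b\pi^{2r}t\ \ge\ \pi^3(T-\ell^b\pi t)\ =\ \pi^3T/2.$$
So some $K_{2,r}$-free subgraph of $G$ contains at least $|P|\pi^3T/2$ of these paths. By Lemma 17,
$$|P|=O(N^{4/3}\ell^{7b}/t)=O(N^{1-\delta/8}).$$

*Item 3.* We use Füredi's graph [Für96]. Let $q$ be a large prime with $q\equiv1\pmod{r-1}$, and let $\Gamma\le\mathbb F_q^*$ be the subgroup of order $r-1$. Each side of a bipartite graph is a copy of $(\mathbb F_q^2\setminus\{0\})/\Gamma$. The classes of $u$ and $x$ are adjacent when $u\cdot x\in\Gamma$.

Each side has $\Theta(q^2)$ vertices, all of degree $q$. Two distinct vertices on one side have $r-1$ common neighbors if they are linearly independent, and none otherwise. So the graph is $K_{2,r}$-free. Let $G$ be its disjoint union with $q-2$ disjoint copies of $K_{2,r}$. Then $t=q-2$ and $N=\Theta(q^3)$.

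Let $u$ and $x$ be non-adjacent vertices on opposite sides. At most one neighbor $v$ of $x$ is a multiple of $u$. Every other neighbor $v$ gives a copy through the pair $\{u,x\}$, with small side $\{u,v\}$. So this pair creates at least $q-1>t$ copies, and it is 1-critical.

If a cover includes half of one side in $U$, it costs $\Omega(q^3)$. Otherwise it must include $\Omega(q^4)$ pairs in $Z$. Hence $\kappa(1)=\Omega(N)$, and Theorem 14 gives $\mathrm{OPT}(G^\circ)=\Omega(N)$. ∎
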